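\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newcommand{\bS}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\op}{\mathrm{op}}
\newcommand{\can}{\mathrm{can}}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
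\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\hgt}{ht}

\title[Degeneration for dg categories of finite height]{Hodge-to-de Rham degeneration for dg categories of finite Frobenius height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Over a perfect field of characteristic $p$, the known degeneration theorems for the Hodge-to-de Rham spectral sequence of a smooth and proper dg category rest on lifting hypotheses, usually combined with a bound in terms of $p$. We prove degeneration for all smooth and proper dg categories of finite Frobenius height. This covers the twisted derived categories of quasi-$F$-split varieties of any dimension and Calabi--Yau categories of finite height, and it provides a noncommutative counterpart of a theorem of Petrov.
\end{abstract}
\maketitle

\section{Introduction}
The circle action on the Hochschild homology of a smooth and proper dg category $\cC$ over a field $k$ gives rise to the \textit{noncommutative Hodge-to-de Rham spectral sequence}
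\begin{equation}\label{eq:hdr}
\HH_*(\cC)[u^{\pm1}]\Longrightarrow \HP_*(\cC).
\end{equation}
Kontsevich and Soibelman conjectured that it degenerates in characteristic zero \cite{KS09}, and Kaledin proved this by reduction to positive characteristic \cite{Kal17}. Over a perfect field of characteristic $p$, degeneration can fail. The positive results of \cite{Kal17,Mat20,KKM19} follow the pattern of the theorem of Deligne and Illusie \cite{DI87}. They assume a lift to $W_2(k)$ together with a bound, in terms of $p$, on the amplitude of Hochschild homology or cohomology. The bound can be weakened or removed if one is given a lift to a suitable ring spectrum \cite{Mat20,Dev23}.

For varieties, the range beyond Deligne--Illusie has recently become much clearer. Petrov showed that liftability alone does not imply degeneration \cite{Pet23}. He also showed that the classical Hodge-to-de Rham spectral sequence degenerates, in every dimension, for smooth proper varieties that are Frobenius split or, more generally, \textit{quasi-$F$-split} in the sense of Yobuko \cite{Pet25,Yob19}. His proof uses the gerbe structure of the de Rham stack, which is not available for dg categories. His theorem also leaves \eqref{eq:hdr} undecided for $\cC=\Perf(X)$, because the Hochschild--Kostant--Rosenberg (HKR) spectral sequence of a variety of dimension greater than $p$ need not degenerate \cite{ABM21}.

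Our first result settles this question, and allows a Brauer class and arbitrary coefficients. From now on, $k$ is perfect of characteristic $p>0$.

\begin{theorem}\label{thm:varieties}
Let $X$ be a smooth and proper quasi-$F$-split variety over $k$, and let $\cA$ be an Azumaya algebra on $X$. Let $\cC$ be $\Perf(X,\cA)$, or any smooth and proper full dg subcategory of it. Then \eqref{eq:hdr} degenerates. Moreover, there is an equivalence of $\THH(k)$-modules
\begin{equation}\label{eq:splitting}
\THH(\cC,N)\simeq \HH(\cC,N)\otimes_k\THH(k)
\end{equation}
that is natural in the $\cC$-bimodule $N$.
\end{theorem}

The theorem is a special case of a statement in which no variety appears. In Definition~\ref{def:height} we attach to a dg category $\cC$ and an integer $n$ a \textit{height} $\hgt_n(\cC)\in\{1,2,\dots,\infty\}$. It is defined by the Frobenius operator on the topological restriction homology of the tensor category of the shifted Serre bimodule. We say that $\cC$ has \textit{finite height} if $\hgt_n(\cC)<\infty$ for some $n$.

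\begin{theorem}\label{thm:categories}
Let $\cC$ be a smooth and proper dg category of finite height. Then \eqref{eq:hdr} degenerates, there is a natural equivalence \eqref{eq:splitting}, and every perfect bimodule $N$ satisfies the Smith inequality
\begin{equation}\label{eq:smith}
\dim_k\HH_*(\cC,N)\leq \dim_k\HH_*(\cC,N^{\otimes_{\cC}\,p}).
\end{equation}
\end{theorem}

For Calabi--Yau categories we obtain a necessary and sufficient condition, namely that the cyclotomic Frobenius does not vanish on one particular class. See Theorem~\ref{thm:CY}.

We now describe how these results relate to earlier work. If $\cA=\cO_X$ and either $\dim X\leq p$ or the crystalline cohomology of $X$ is torsion free, then the degeneration in Theorem~\ref{thm:varieties} already follows from Petrov's theorem, by \cite{AV20} and \cite[Proposition 1.2]{Moo25} respectively. The commutative theory has been extended further by Ishizuka and Yoshikawa \cite{IY26}. The translation of degeneration into torsion freeness of $\THH$ over B\"okstedt's class $\sigma$ is due to Mathew \cite{Mat20}. The inequality \eqref{eq:smith} goes back to Lipshitz and Treumann \cite{LT16}, and Lawson \cite{Law21} related it to $\sigma$-torsion. The principle that a single class can control all coefficient bimodules also comes from \cite{LT16}, where it is applied to the inverse Serre bimodule.

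Heights of proper dg categories were first defined by Matsumoto \cite{Mts26}, using $\TR$ with coefficients in a shift of the Serre functor. He proved that they are Morita invariant and recover Yobuko's height for proper Gorenstein schemes. Our definition is a variant of his, formulated with the ordinary $\TR$ of a tensor category. We do not use his results, and we do not compare the two definitions for general dg categories. Our main contribution is the passage from finite height to degeneration.

That passage has two steps. Write $\cC^*$ for the linear dual of the diagonal bimodule. Every linear functional on $\HH_*(\cC,N)$ is induced by a map from $N$ to a shift of $\cC^*$. So a $\sigma$-torsion class that is visible in Hochschild homology, for any $N$, can be pushed forward to a $\sigma$-torsion class with coefficients in $\cC^*$ that has nonzero trace. On the other hand, the cyclotomic Frobenius $\varphi$ inverts $\sigma$, so it kills this class. A class killed by $\varphi$ lifts along every restriction map $\TR^{m+1}\to\THH$ to a class killed by $F$. Finiteness of the height excludes such lifts.

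\subsection{Heights of varieties}
To deduce Theorem~\ref{thm:varieties}, we compute the height of a twisted derived category. Let $\hgt(X)$ denote the quasi-$F$-split height of $X$, recalled in Section~\ref{sec:comparison}.

\begin{theorem}\label{thm:comparison}
Let $X$ be a normal Cohen--Macaulay proper variety of dimension $n$, and let $\cA$ be an Azumaya algebra on $X$. Then
\[ \hgt_n(\Perf(X,\cA))=\hgt(X). \]
If $(X',\cA')$ is another such pair of dimension $n$ and there is a fully faithful dg functor $\Perf(X',\cA')\to\Perf(X,\cA)$, then $\hgt(X')\leq\hgt(X)$.
\end{theorem}

Patakfalvi asked whether Frobenius splitting is preserved by derived equivalences \cite[Remark 12.21]{KV23}. Matsumoto's theorem answers this for Gorenstein schemes, and Antieau and Bragg had treated the heights of Calabi--Yau varieties \cite{AB22}. Theorem~\ref{thm:comparison} extends the answer to normal Cohen--Macaulay varieties, to Brauer twists, and to embeddings.

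\subsection{Organization}
Section~\ref{sec:thh} collects the facts about $\THH$ and $\TR$ that we need and constructs the lifts mentioned above. In Section~\ref{sec:decomposable} we reduce degeneration to a condition on the trace of the Serre bimodule. Section~\ref{sec:height} introduces the height, proves Theorem~\ref{thm:categories}, and treats Calabi--Yau categories. Section~\ref{sec:comparison} contains the proofs of Theorems~\ref{thm:comparison} and~\ref{thm:varieties}.

\subsection{Notation and conventions}
All dg categories are small and $k$-linear, and a bimodule is a module over $\cC^e=\cC\otimes_k\cC^{\op}$. Hochschild homology is formed over $k$, and $\THH$ over the sphere spectrum $\bS$. Tensor products are derived unless we say otherwise. A proper variety is an integral proper $k$-scheme $X$ with $H^0(X,\cO_X)=k$. We write $\Perf(X,\cA)$ for the dg category of perfect complexes of $\cA$-modules.

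\section{Topological Hochschild and restriction homology}\label{sec:thh}
This section fixes the homotopy theoretic input. Our references are \cite{HM97,NS18} for rings and \cite{BM12,AMN18} for categories.

\subsection{Coefficients and the B\"okstedt class}
By B\"okstedt periodicity, we have $\pi_*\THH(k)=k[\sigma]$ with $|\sigma|=2$. For a bimodule $N$ over a dg category $\cC$, the spectrum $\THH(\cC,N)$ is a $\THH(k)$-module. It is natural and Morita invariant in the pair $(\cC,N)$, and its base change to $k$ is $\HH(\cC,N)$. Thus there is a natural cofiber sequence
\begin{equation}\label{eq:cofiber}
\Sigma^2\THH(\cC,N)\xrightarrow{\ \sigma\ }\THH(\cC,N)\longrightarrow\HH(\cC,N).
\end{equation}
We write $\bar x$ for the image of a class $x$ in Hochschild homology, and we call $x$ \textit{torsion} if a power of $\sigma$ annihilates it.

For a dg algebra $A$, put $K=k\otimes_{\bS}k$. Then $A^e=(A\otimes_{\bS}A^{\op})\otimes_Kk$ and $\THH(k)=k\otimes_Kk$. It follows that
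\begin{equation}\label{eq:Q}
\THH(A,N)\simeq Q\otimes_{A^e}N,\qquad\text{where } Q=A\otimes_Kk.
\end{equation}
Here $Q$ is a module over $A^e\otimes_k\THH(k)$, and $Q\otimes_{\THH(k)}k$ is the diagonal bimodule.

\begin{lemma}\label{lem:bounded}
If $\cC$ is smooth and proper and $N$ is a perfect bimodule, then $\THH(\cC,N)$ is bounded below.
\end{lemma}
\begin{proof}
We may replace $\cC$ by a Morita equivalent smooth and proper dg algebra $A$. The spectrum $Q$ is bounded below, because $A$ is bounded below and $K$ is connective. By \eqref{eq:Q}, $\THH(A,N)$ lies in the thick subcategory generated by $Q$.
\end{proof}

The spectrum $\THH(\cC)$ is a $\THH(k)$-module in cyclotomic spectra. In particular, it has a circle equivariant Frobenius $\varphi\colon\THH(\cC)\to\THH(\cC)^{tC_p}$ that is linear over the Frobenius of $\THH(k)$. We use the following two results.

\begin{theorem}[Mathew \cite{Mat20}]\label{thm:mathew}
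Let $\cC$ be smooth and proper. Then $\varphi$ induces an equivalence $\THH(\cC)[\sigma^{-1}]\simeq\THH(\cC)^{tC_p}$, and \eqref{eq:hdr} degenerates if and only if $\pi_*\THH(\cC)$ has no nonzero torsion.
\end{theorem}

\begin{theorem}[Lawson {\cite[Theorem 1.1 and its proof]{Law21}}]\label{thm:lawson}
Let $\cC$ be smooth and proper and let $N$ be a perfect bimodule. There is an equivalence of $k^{tC_p}$-modules
\[ \THH(\cC,N)\otimes_{\THH(k)}k^{tC_p}\simeq\HH(\cC,N^{\otimes_{\cC}\,p})^{tC_p}. \]
The base change is along $\THH(k)\xrightarrow{\varphi}\THH(k)^{tC_p}\to k^{tC_p}$, and $C_p$ rotates the tensor factors.
\end{theorem}

\subsection{Restriction homology}
Let $\cD$ be a dg category and put $E=\THH(\cD)$. Since $E$ need not be bounded below, we define $\TR^{m+1}(\cD)$ for $m\geq0$ as the fiber of
\begin{equation}\label{eq:TR}
\prod_{i=0}^{m}E^{hC_{p^i}}\longrightarrow\prod_{i=0}^{m-1}(E^{tC_p})^{hC_{p^i}},\qquad (x_i)_i\longmapsto\bigl(\varphi^{hC_{p^i}}(x_i)-\can(x_{i+1})\bigr)_i.
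\end{equation}
There are two maps $R,F\colon\TR^{m+1}(\cD)\to\TR^m(\cD)$. The map $R$ discards the last factor of both products. The map $F$ discards the factors with $i=0$, and restricts from $C_{p^i}$ to $C_{p^{i-1}}$ in the others. We have $\TR^1=\THH$, and $R^m$ is the projection to $x_0$.

When $E$ is bounded below, $\TR^{m+1}(\cD)$ is the genuine fixed point spectrum $E^{C_{p^m}}$ with its usual operators $R$ and $F$; see \cite[Corollary II.4.7 and the proof of Theorem II.4.10]{NS18}. We then also have the Verschiebung $V$ and the cofiber sequences
\begin{equation}\label{eq:fundamental}
E_{hC_{p^m}}\longrightarrow\TR^{m+1}(\cD)\xrightarrow{\ R\ }\TR^m(\cD)
\end{equation}
of \cite{HM97}. If $\pi_iE=0$ for $i<d$, it follows that the same holds for every $\TR^m(\cD)$, and that
\begin{equation}\label{eq:bottom}
\pi_dE\xrightarrow{\ V^m\ }\pi_d\TR^{m+1}(\cD)\xrightarrow{\ R\ }\pi_d\TR^m(\cD)\longrightarrow0
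\end{equation}
is exact. For a commutative ring $Z$, there are natural isomorphisms $\pi_0\TR^m(Z)\cong W_m(Z)$ that commute with $R$, $F$ and $V$ \cite[Theorem F]{HM97}.

The next lemma links torsion classes to the operator $F$.

\begin{lemma}\label{lem:lift}
Let $\cD$ be any dg category and let $z\in\pi_d\THH(\cD)$.
\begin{enumerate}[(i)]
\item If $z$ is torsion, then $\varphi(z)=0$.
\item If $\varphi(z)=0$, then for every $m\geq1$ there is a class $y\in\pi_d\TR^{m+1}(\cD)$ with $R^my=z$ and $Fy=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The class $\varphi(\sigma)$ is a unit in $\pi_*\THH(k)^{tC_p}$ by \cite[Corollary IV.4.13]{NS18}. Since $\varphi(\sigma^rz)=\varphi(\sigma)^r\varphi(z)$, this gives (i).

For (ii), note that \eqref{eq:TR} maps the factor $i=0$ of the source into the factor $i=0$ of the target, by $\varphi$. Including these two factors and passing to fibers gives a map
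\[ \fib(\varphi\colon E\to E^{tC_p})\longrightarrow\TR^{m+1}(\cD). \]
Its composite with $F$ is null, because $F$ discards both factors. Its composite with $R^m$ is the canonical map $\fib(\varphi)\to E$. We take for $y$ the image of any lift of $z$ to $\pi_d\fib(\varphi)$.
\end{proof}

\section{Decomposable dg categories}\label{sec:decomposable}
The purpose of this section is to show that torsion with arbitrary coefficients is detected by one linear functional.

The \textit{Serre bimodule} of $\cC$ is given by $\cC^*(a,b)=\Hom_k(\cC(b,a),k)$. Evaluation at identity morphisms defines the \textit{trace} $\tau\colon\HH(\cC,\cC^*)\to k$, which is nonzero on $\pi_0$ unless all objects of $\cC$ are zero. Since $\HH(\cC,N)=\cC\otimes_{\cC^e}N$, the tensor-hom adjunction gives an equivalence
\begin{equation}\label{eq:adjunction}
\RHom_{\cC^e}(N,\cC^*)\xrightarrow{\ \simeq\ }\Hom_k(\HH(\cC,N),k),\qquad f\longmapsto\tau\circ f_*,
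\end{equation}
for every bimodule $N$. For $x\in\pi_0\THH(\cC,\cC^*)$ we abbreviate $\tau(\bar x)$ to $\tau(x)$.

\begin{definition}
A dg category $\cC$ is \textit{decomposable} if $\tau(x)=0$ for every torsion class $x\in\pi_0\THH(\cC,\cC^*)$.
\end{definition}

\begin{proposition}\label{prop:detect}
A dg category $\cC$ is decomposable if and only if, for every bimodule $N$, all torsion classes in $\pi_*\THH(\cC,N)$ are divisible by $\sigma$. If this holds and $\THH(\cC,N)$ is bounded below, then there is an isomorphism of $k[\sigma]$-modules
\[ \pi_*\THH(\cC,N)\cong\HH_*(\cC,N)\otimes_kk[\sigma]. \]
\end{proposition}
\begin{proof}
By \eqref{eq:cofiber}, a class $x$ is divisible by $\sigma$ exactly when $\bar x=0$. So the condition for $N=\cC^*$ implies decomposability.

Conversely, let $x\in\pi_d\THH(\cC,N)$ be torsion with $\bar x\neq0$. Choose a linear functional on $\HH_d(\cC,N)$ that sends $\bar x$ to $1$. By \eqref{eq:adjunction} it is induced by a bimodule map $f\colon N[-d]\to\cC^*$. The map induced by $f$ on $\THH$ is $\THH(k)$-linear. Hence $f_*x$ is a torsion class with $\tau(f_*x)=1$, and $\cC$ is not decomposable.

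Now let $\cC$ be decomposable and $\THH(\cC,N)$ bounded below. If there is a nonzero torsion class, choose one of least degree. It is of the form $\sigma x$, and $x$ is a nonzero torsion class of smaller degree. This is a contradiction, so $\pi_*\THH(\cC,N)$ is torsion free. A bounded below torsion free graded $k[\sigma]$-module is free, and \eqref{eq:cofiber} identifies the reduction modulo $\sigma$ with $\HH_*(\cC,N)$.
\end{proof}

In the smooth and proper case, the splitting can be chosen naturally.

\begin{proposition}\label{prop:consequences}
Let $\cC$ be smooth, proper and decomposable. Then there is a natural equivalence \eqref{eq:splitting}, the spectral sequence \eqref{eq:hdr} degenerates, and \eqref{eq:smith} holds for all perfect bimodules.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:bounded} and Proposition~\ref{prop:detect}, $\pi_*\THH(\cC,N)$ is torsion free for every perfect $N$. The diagonal bimodule is perfect, so \eqref{eq:hdr} degenerates by Theorem~\ref{thm:mathew}.

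To construct the splitting, we replace $\cC$ by a Morita equivalent dg algebra $A$ and use the bimodule $Q$ from \eqref{eq:Q}. The bimodule $A^!=\RHom_{A^e}(A,A^e)$ is perfect. Since $A$ is smooth, the map $\THH(A,A^!)\to\HH(A,A^!)$ is identified with
\[ \RHom_{A^e}(A,Q)\longrightarrow\RHom_{A^e}(A,A). \]
It is surjective on homotopy groups, because $\sigma$ acts injectively on $\pi_*\THH(A,A^!)$. Hence $Q\to A$ has a section as a map of bimodules. The section extends to a map $A\otimes_k\THH(k)\to Q$ of modules over $A^e\otimes_k\THH(k)$, which is an equivalence modulo $\sigma$. Its cofiber is bounded below and $\sigma$ acts invertibly on it, so the cofiber is zero. Tensoring with $N$ over $A^e$ gives \eqref{eq:splitting}.

Finally, let $N$ be perfect and put $r=\dim_k\HH_*(\cC,N)$. By \eqref{eq:splitting} and Theorem~\ref{thm:lawson}, the spectrum $\HH(\cC,N^{\otimes_\cC\,p})^{tC_p}$ is a sum of $r$ shifts of $k^{tC_p}$. Each of its homotopy groups therefore has dimension $r$. The Tate spectral sequence converges, since $\HH_*(\cC,N^{\otimes_\cC\,p})$ is finite dimensional. Each Tate cohomology group of a $k[C_p]$-module is a subquotient of that module, and so $r\leq\dim_k\HH_*(\cC,N^{\otimes_\cC\,p})$.
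\end{proof}

\section{Heights and degeneration}\label{sec:height}
We now define the height and show that its finiteness forces decomposability.

For a bimodule $M$, let $\cC\langle M\rangle$ be the tensor category of $M$. It has the objects of $\cC$, and its morphisms are given by $\bigoplus_{i\geq0}M^{\otimes_\cC\,i}$. We call $i$ the \textit{weight}. The inclusions of the parts of weight $0$ and $1$ induce a map of $\THH(k)$-modules
\[ \iota\colon\THH(\cC,M)\longrightarrow\THH(\cC\langle M\rangle). \]
When $M=\cC^*[-n]$, we regard $\tau$ as a functional on $\pi_{-n}\THH(\cC,M)$.

\begin{definition}\label{def:height}
Let $n\in\mathbb Z$ and $M=\cC^*[-n]$. An \textit{obstruction of length $m\geq1$} is a pair of classes
\[ x\in\pi_{-n}\THH(\cC,M),\qquad y\in\pi_{-n}\TR^{m+1}(\cC\langle M\rangle) \]
with $\tau(x)\neq0$, $R^my=\iota(x)$ and $Fy=0$. The \textit{height} $\hgt_n(\cC)$ is the least $m$ for which there is no obstruction of length $m$. It is $\infty$ if there are obstructions of all lengths.
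\end{definition}

\begin{lemma}\label{lem:monotone}
If $\cC'\to\cC$ is fully faithful, then $\hgt_n(\cC')\leq\hgt_n(\cC)$. Equality holds if the functor is a Morita equivalence.
\end{lemma}
\begin{proof}
The restriction of $M=\cC^*[-n]$ to $\cC'$ is $M'=\cC'^*[-n]$. We obtain a map $\THH(\cC',M')\to\THH(\cC,M)$ and a dg functor $\cC'\langle M'\rangle\to\cC\langle M\rangle$, and these are compatible with $\tau$ and $\iota$. They carry obstructions to obstructions. If $\cC'\to\cC$ is a Morita equivalence, then restriction commutes with tensor products of bimodules. In that case the map is an equivalence and the dg functor is a Morita equivalence.
\end{proof}

\begin{proposition}\label{prop:finite-height}
Every dg category of finite height is decomposable.
\end{proposition}
\begin{proof}
Suppose that $\cC$ is not decomposable. Fix $n$ and put $M=\cC^*[-n]$. There is a torsion class $x\in\pi_{-n}\THH(\cC,M)$ with $\tau(x)\neq0$. Its image $\iota(x)$ is again torsion. Lemma~\ref{lem:lift}, applied to $\cD=\cC\langle M\rangle$, completes $x$ to an obstruction of any given length. Hence $\hgt_n(\cC)=\infty$ for all $n$.
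\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:categories}]
Combine Propositions~\ref{prop:finite-height} and~\ref{prop:consequences}.
\end{proof}

\subsection{Calabi--Yau categories}
Let $\cC$ be smooth and proper. We call $\cC$ \textit{connected $n$-Calabi--Yau} if $\cC^*\simeq\cC[n]$ as bimodules, $\HH^0(\cC)=k$, and $\HH^i(\cC)=0$ for $i<0$. By \eqref{eq:adjunction}, $\HH_i(\cC)$ is then dual to $\HH^{i+n}(\cC)$. Lemma~\ref{lem:bounded} and \eqref{eq:cofiber} show that $\pi_i\THH(\cC)=0$ for $i<-n$, and that $\pi_{-n}\THH(\cC)\cong\HH_{-n}(\cC)$ is one-dimensional. Let $\xi$ be a generator.

\begin{theorem}\label{thm:CY}
For a connected $n$-Calabi--Yau category $\cC$, the following are equivalent.
\begin{enumerate}[(i)]
\item The spectral sequence \eqref{eq:hdr} degenerates.
\item The class $\varphi(\xi)$ is nonzero.
\item The category $\cC$ is decomposable.
\end{enumerate}
These conditions hold if $F\colon\pi_{-n}\TR^{m+1}(\cC)\to\pi_{-n}\TR^m(\cC)$ is nonzero for some $m\geq1$.
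\end{theorem}

For a Calabi--Yau variety $X$ of dimension $n$, the group $\pi_{-n}\TR^m(\Perf(X))$ is $H^n(X,W_m\cO_X)$. The last hypothesis then says that the Artin--Mazur formal group has finite height \cite{vdGK03}.

\begin{proof}[Proof of Theorem~\ref{thm:CY}]
Theorem~\ref{thm:mathew} shows that (i) implies (ii). If (ii) holds, then $\xi$ is not torsion by Lemma~\ref{lem:lift}(i). So $\pi_0\THH(\cC,\cC^*)\cong k\xi$ contains no nonzero torsion class, which gives (iii). Proposition~\ref{prop:consequences} shows that (iii) implies (i).

For the last claim, suppose that $\varphi(\xi)=0$ and write $P_m=\pi_{-n}\TR^m(\cC)$. These groups are $W(k)$-modules, and $F$ is semilinear. We have $FV=p$, and also $VF=p$ because $V(1)=p$ in $W(k)$. Induction on \eqref{eq:bottom}, using $RV=VR$, shows that the kernel of $R^m\colon P_{m+1}\to P_1$ is $VP_m$. Lemma~\ref{lem:lift}(ii) provides a lift $y\in P_{m+1}$ of $\xi$ with $Fy=0$. Thus $P_{m+1}=W(k)y+VP_m$, and consequently $FP_{m+1}=pP_m$. Now $pP_1=0$, and $pP_m=VFP_m$ for $m\geq2$. By induction, $FP_{m+1}=0$ for all $m\geq1$.
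\end{proof}

\section{Comparison of heights}\label{sec:comparison}
Throughout this section, $X$ is a normal Cohen--Macaulay proper variety of dimension $n$ with dualizing sheaf $\omega$, and $\cA$ is an Azumaya algebra on $X$.

Let $Q_m=F_*(W_m\cO_X/p)$. The ring map $s_m\colon\cO_X\to Q_m$ given by $a\mapsto[a]^p$ makes $Q_m$ a coherent $\cO_X$-module. The variety $X$ is \textit{$m$-quasi-$F$-split} if $s_m$ has an $\cO_X$-linear retraction, and $\hgt(X)$ is the least such $m$ \cite{Yob19,Pet25}. So $X$ is Frobenius split when $\hgt(X)=1$, and quasi-$F$-split when $\hgt(X)<\infty$.

Let $j\colon U\to X$ be the inclusion of the smooth locus. For an abelian sheaf $\cF$ on $U$, we put
\[ H(\cF)=H^n(X,j_!\cF). \]
The functor $H$ is right exact and preserves direct sums. The complement of $U$ has dimension at most $n-2$, so Grothendieck's vanishing theorem gives
\begin{equation}\label{eq:codim}
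H(\cF|_U)\cong H^n(X,\cF)
\end{equation}
for every abelian sheaf $\cF$ on $X$. Let $\cB=\bigoplus_{i\geq0}\omega_U^{\otimes i}$ be the symmetric algebra of the line bundle $\omega_U$. The weight one summand of $H(\cB)$ is $H(\omega_U)\cong H^n(X,\omega)\cong k$.

The following lemma restates the usual cohomological criterion for quasi-$F$-splitting (compare \cite{TWY24}) in terms of $\cB$.

\begin{lemma}\label{lem:witt}
Let $\xi\in H(\omega_U)$ be nonzero. Then $X$ fails to be $m$-quasi-$F$-split if and only if there is a class $y\in H(W_{m+1}\cB)$ with $R^my=\xi$ and $Fy=0$.
\end{lemma}
\begin{proof}
In this proof, tensor products of sheaves are underived. The map
\[ s_m\otimes1\colon H^n(X,\omega)\longrightarrow H^n(X,Q_m\otimes\omega) \]
is dual to $\Hom(Q_m,\cO_X)\to\Hom(\cO_X,\cO_X)=k$, since $\cO_X$ is the sheaf of endomorphisms of $\omega$. So $X$ fails to be $m$-quasi-$F$-split exactly when $(s_m\otimes1)(\xi)=0$. By \eqref{eq:codim} we may test this in $H(Q_m|_U\otimes\omega_U)$.

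If $t$ is a local generator of $\omega_U$, then locally $\cB=\cO[t]$ and
\begin{equation}\label{eq:witt-polynomial}
W_m(\cO[t])=\bigoplus_{i\geq0}W_m(\cO)[t]^i\ \oplus\bigoplus_{\substack{1\leq r<m\\ p\,\nmid\, i}}V^r\bigl(W_{m-r}(\cO)[t]^i\bigr);
\end{equation}
see \cite[Theorem B]{HM04}. The summands do not change when $t$ is multiplied by a unit, so the decomposition is defined on all of $U$. Let $W_m(i)\subset W_m\cB$ be the summand that is locally $W_m(\cO)[t]^i$. The formula $a[t]^p\mapsto a\otimes t$ is independent of $t$ and defines an isomorphism $W_m(p)/p\cong Q_m|_U\otimes\omega_U$. Let
\[ \psi\colon W_m\cB\longrightarrow Q_m|_U\otimes\omega_U \]
be the projection to $W_m(p)$ followed by this map, and let $\mathrm{pr}\colon\cB\to\omega_U$ be the projection to weight one. We claim that
\begin{equation}\label{eq:psi}
\psi\circ F=(s_m\otimes1)\circ\mathrm{pr}\circ R^m\qquad\text{on }W_{m+1}\cB.
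\end{equation}
Both sides vanish on the image of $V$, because $FV=p$ and $R^mV=0$. Since $F(a[t]^i)=F(a)[t]^{pi}$, both vanish on $W_{m+1}(i)$ for $i\neq1$. They agree on $W_{m+1}(1)$, because $F(a)\equiv[R^ma]^p$ modulo $p$. This proves the claim.

If $y$ exists, then \eqref{eq:psi} gives $(s_m\otimes1)(\xi)=0$. Conversely, assume this vanishing. By right exactness, $\xi$ lifts to some $y_0\in H(W_{m+1}(1))$. By \eqref{eq:psi}, the class $Fy_0\in H(W_m(p))$ maps to zero in $H(W_m(p)/p)$. Using right exactness again, we find $z\in H(W_m(p))$ with $Fy_0=pz$. Then $y=y_0-Vz$ has the required properties.
\end{proof}

To handle the Brauer class, we need a Witt vector version of the reduced trace.

\begin{lemma}\label{lem:azumaya}
Let $\Lambda$ be an Azumaya algebra over a commutative ring $Z$. There are isomorphisms $\pi_0\TR^m(\Lambda)\cong W_m(Z)$ that commute with $R$, $F$, $V$ and base change in $Z$. For $m=1$ the isomorphism is the reduced trace.
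\end{lemma}
\begin{proof}
Choose a faithfully flat \'etale map $Z\to Z'$ and a faithfully projective $Z'$-module $P$ with $\Lambda\otimes_ZZ'\cong\End_{Z'}(P)$. Morita invariance gives a map
\begin{equation}\label{eq:morita}
\pi_0\TR^m(\Lambda)\longrightarrow\pi_0\TR^m(\Lambda\otimes_ZZ')\cong W_m(Z').
\end{equation}
Two choices of $P$ over the same ring differ by a line bundle. The associated Morita equivalences are therefore Zariski locally isomorphic, and since $W_m$ is a sheaf, they give the same map \eqref{eq:morita}. Applying this over $Z'\otimes_ZZ'$ shows that \eqref{eq:morita} lands in $W_m(Z)$. The same argument shows that it is independent of all choices and compatible with base change. It commutes with $R$, $F$ and $V$ by construction.

For $m=1$ we obtain the reduced trace $\Lambda/[\Lambda,\Lambda]\to Z$, which is an isomorphism by faithfully flat descent. In general, we map \eqref{eq:bottom} to the short exact sequence
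\[ 0\longrightarrow Z\xrightarrow{\ V^m\ }W_{m+1}(Z)\xrightarrow{\ R\ }W_m(Z)\longrightarrow0 \]
and conclude by induction on $m$.
\end{proof}

\begin{proposition}\label{prop:identification}
Let $\cC=\Perf(X,\cA)$ and $M=\cC^*[-n]$. There are isomorphisms
\[ \pi_{-n}\TR^m(\cC\langle M\rangle)\cong H(W_m\cB),\qquad m\geq1, \]
that commute with $R$ and $F$. For $m=1$, the map $\iota$ identifies $\pi_{-n}\THH(\cC,M)$ with the summand $H(\omega_U)$, and $\tau$ is injective on this group.
\end{proposition}
\begin{proof}
For perfect $\cA$-modules $G$ and $G'$, the local hom complexes from $G$ to $G'$ and from $G'$ to $G$ are dual perfect $\cO_X$-modules under the trace pairing. Since $X$ is Cohen--Macaulay, Grothendieck duality gives an equivalence of bimodules
\[ M(G,G')\simeq\RHom_\cA(G,G'\otimes\omega). \]
So $M$ corresponds to the colimit preserving endofunctor $-\otimes\omega$ of the derived category of quasi-coherent $\cA$-modules, and $M^{\otimes_\cC\,i}$ corresponds to $-\otimes\omega^{\otimes i}$.

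Let $\cT=\bigoplus_{i\geq0}\omega^{\otimes i}$ be the derived tensor algebra of $\omega$. It is a connective associative algebra, and $\cT|_U=\cB$. For $Y\subset X$ open, let $\cD(Y)$ be the weight graded dg category with the objects of $\Perf(Y,\cA)$ and with morphisms $\RHom_\cA(G,G'\otimes\cT|_Y)$. By the previous paragraph, $\cD(X)\simeq\cC\langle M\rangle$. In general, $\cD(Y)$ is the category of induced modules $G\otimes\cT|_Y$, so it is Morita equivalent to the category of compact $(\cA\otimes\cT)|_Y$-modules.

The functor $\THH$ is a localizing invariant \cite{BM12}, and hence so is each $\TR^m$ by \eqref{eq:TR}. Localizing invariants satisfy Zariski descent \cite[Proposition A.15]{CMNN20}. Therefore $Y\mapsto\TR^m(\cD(Y))$ is a Zariski sheaf of spectra $\cF^m$ on $X$. For affine $Y$, its value is $\TR^m$ of the connective ring spectrum of sections of $\cA\otimes\cT$, and this is connective. Thus the descent spectral sequence
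\[ H^a(X,\pi_b\cF^m)\Longrightarrow\pi_{b-a}\TR^m(\cC\langle M\rangle) \]
is concentrated in $0\leq a\leq n$ and $b\geq0$. It follows that $\TR^m(\cC\langle M\rangle)$ has no homotopy below degree $-n$, and that its homotopy group in degree $-n$ is $H^n(X,\pi_0\cF^m)$.

For affine $Y\subset U$, the sections of $\cA\otimes\cT$ form an Azumaya algebra over $\cB(Y)$. Lemma~\ref{lem:azumaya} gives $\pi_0\cF^m|_U\cong W_m\cB$, compatibly with $R$ and $F$. Together with \eqref{eq:codim}, this proves the first claim.

For $m=1$, these identifications preserve the weight grading on $\THH$, since the restriction functors, the Morita equivalences and the reduced trace all do. The weight one part of the cyclic bar construction of $\cC\langle M\rangle$ is the free cyclic object on the Hochschild simplicial object of $(\cC,M)$. Its realization is $S^1_+\wedge\THH(\cC,M)$, and $\iota$ is induced by the base point of $S^1$. Hence $\THH(\cC,M)$ has no homotopy below degree $-n$, and $\iota$ identifies $\pi_{-n}\THH(\cC,M)$ with the weight one summand $H(\omega_U)\cong k$. By \eqref{eq:cofiber} this group maps isomorphically to $\HH_{-n}(\cC,M)$. The functional $\tau$ is nonzero on this one-dimensional space, so it is injective.
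\end{proof}

The two remaining theorems of the introduction now follow.

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
By Proposition~\ref{prop:identification}, an obstruction of length $m$ for $\Perf(X,\cA)$ is the same as a nonzero class $\xi\in H(\omega_U)$ together with a class $y\in H(W_{m+1}\cB)$ such that $R^my=\xi$ and $Fy=0$. By Lemma~\ref{lem:witt}, such a pair exists exactly when $X$ is not $m$-quasi-$F$-split. This gives the equality of heights, and Lemma~\ref{lem:monotone} gives the inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:varieties}]
The category $\Perf(X,\cA)$ is smooth and proper, and it has finite height by Theorem~\ref{thm:comparison}. Its full subcategories have finite height by Lemma~\ref{lem:monotone}. So Theorem~\ref{thm:categories} applies to $\cC$.
\end{proof}

Proposition~\ref{prop:finite-height} does not assume smoothness, so part of the conclusion survives for singular varieties.

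\begin{corollary}
Let $X$ be a normal Cohen--Macaulay proper variety that is quasi-$F$-split. Then $\pi_*\THH(X)\cong\HH_*(X)\otimes_kk[\sigma]$ as $k[\sigma]$-modules.
\end{corollary}
\begin{proof}
The category $\Perf(X)$ is decomposable by Theorem~\ref{thm:comparison} and Proposition~\ref{prop:finite-height}. The spectrum $\THH(X)$ is bounded below by Zariski descent. Now apply Proposition~\ref{prop:detect}.
\end{proof}

\begin{remark}
Let $X$ be smooth, proper and quasi-$F$-split. By \cite{Pet25}, its Hodge and de Rham cohomology have the same total dimension. By Theorem~\ref{thm:varieties}, so do $\HH_*(X)$ and $\HP_0(X)\oplus\HP_1(X)$. Hence the HKR spectral sequence of $X$ degenerates if and only if the spectral sequence from de Rham cohomology to periodic cyclic homology does (see \cite[Section 2]{AB22} for both). We make no claim that either of them degenerates. We also do not know whether, for a general smooth and proper variety, the decomposability of $\Perf(X)$ is equivalent to that of the de Rham complex.
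\end{remark}

\end{document}
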